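\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{hyp}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\dist}{\operatorname{dist}}

\title[Metropolis algorithm on sharp cusps]{Spectrum and mixing of the Metropolis algorithm on H\"older domains and arbitrarily sharp cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Michel proved that on a domain with cusps of order $\gamma<2$, the spectrum of the Metropolis algorithm with small step $h$ is governed by a Neumann operator. We treat cusps of every order. The spectral gap is asymptotic to $\min(\nu_1h^2,\kappa h^\gamma)$, where $\nu_1$ is the first positive Neumann eigenvalue and $\kappa$ is an explicit constant. For $\gamma>2$ it is exactly the smallest acceptance probability. The total variation distance to equilibrium decays at the rate of the gap with a prefactor independent of $h$, except when $\gamma=2$ and $\nu_1=\kappa$, where we find the optimal correction. We also extend Michel's theorem to measurable densities and to all domains of class $C^{0,\beta}$ with $\beta>\frac{d-1}{d+1}$, and this threshold is sharp.
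\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a bounded connected open set $\Omega\subset\R^d$, $d\ge2$, and a probability measure $\mu=\rho(x)dx$ on $\Omega$. We always assume that $\rho$ is a Borel function with $0<\inf\rho\le\sup\rho<\infty$. Write $V_d$ for the volume of the unit ball and put
$$
k_h(x,y)=\frac{\one_{|x-y|<h}}{V_dh^d}\min\Big(1,\frac{\rho(y)}{\rho(x)}\Big),\qquad K_hu(x)=\int_\Omega k_h(x,y)u(y)dy .
$$
The function $a_h=K_h1$ is the probability of accepting a move. The Metropolis kernel \cite{MRRTT} is
$$
t_h(x,dy)=(1-a_h(x))\delta_x(dy)+k_h(x,y)dy .
$$
Its operator $T_h=1-a_h+K_h$ is self-adjoint on $L^2(\mu)$. We set
$$
H_h=1-T_h=a_h-K_h,\qquad a_*(h)=\operatorname*{ess\,inf}_\Omega a_h .
$$
We denote by $0=\lambda_0(h)\le\lambda_1(h)\le\cdots$ the min-max values of $H_h$, and by $g(h)=\lambda_1(h)$ the spectral gap.

The limit $h\to0$ was studied by Lebeau and Michel \cite{LM} on compact manifolds, and by Diaconis, Lebeau and Michel \cite{DLM} on Lipschitz domains. On such domains $g(h)$ has order $h^2$, and the distance to equilibrium after $n$ steps is at most $Ce^{-ng(h)}$. The work closest to ours is that of Michel \cite{Mi}. He allows cusps $\{|x'|<x_1^\alpha\}$, $x'\in\R^{d'}$, whose order $\gamma=(\alpha-1)d'$ is less than $2$. For $C^1$ densities he shows that $h^{-2}\lambda_k(h)$ converges to a Neumann eigenvalue. For measurable densities he shows that $g(h)$ has order $h^2$, and he bounds the distance to equilibrium by
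\begin{equation}\label{old}
Ch^{-\gamma-d/2}e^{-ng(h)(1+O(h^{2-\gamma}))}.
\end{equation}
He leaves open the case $\gamma\ge2$, in which the essential spectrum reaches the scale $h^2$. That case is the main subject of this paper.

A transition between relaxation governed by diffusion and relaxation governed by rejection was described by Chepelianskii, Majumdar, Schawe and Trizac \cite{CMST1,CMST2} for steps of order one. We shall see that cusps produce such a transition for arbitrarily small steps. For related questions, see \cite{ALPW,AP} for gap bounds in terms of isoperimetric and Poincar\'e constants, and \cite{VW} for sampling nonconvex sets from a warm start by another algorithm.

We use two hypotheses on the boundary. In both, $x=(x_1,x',x'')\in\R\times\R^{d'}\times\R^{d''}$ with $d'\ge1$, $d''\ge0$. A chart at $z$ is a homeomorphism $\Psi$ from a bounded open neighbourhood $W$ of $0$ onto a neighbourhood of $z$, with $\Psi(0)=z$. The parameters $\alpha,d',d''$ may depend on $z$.

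\begin{hyp}[with exponent $\gamma\ge0$]\label{A1}
At each $z\in\partial\Omega$ there is a bi-Lipschitz chart with $\Psi^{-1}(\Omega)=W\cap\{x_1>F(x',x'')\}$, where $F:\R^{d-1}\to\R$ satisfies
\begin{equation}\label{holder}
|F(x',x'')-F(y',y'')|\le C_F\big(|x'-y'|^{1/\alpha}+|x''-y''|\big)
\end{equation}
for some $\alpha\ge1$ with $(\alpha-1)d'\le\gamma$.
\end{hyp}

Every domain of class $C^{0,\beta}$ satisfies this with $\gamma=(d-1)(1/\beta-1)$. The second hypothesis describes the domains of \cite{Mi}, with no restriction on the order.

\begin{hyp}\label{A2}
Each $z\in\partial\Omega$ is either a point near which $\Omega$ is a Lipschitz epigraph, or a cusp point. The latter means that there are $\alpha>1$ and a chart at $z$ which is a $C^1$ diffeomorphism, with
$$
\Psi^{-1}(\Omega)=W\cap\{x_1>0,\ |x'|<x_1^\alpha\}.
$$
There is at least one cusp point.
\end{hyp}

The order $(\alpha-1)d'$ of a cusp point $z$ is determined by the decay of $|\Omega\cap B(z,h)|$. Under Assumption \ref{A2}, $\gamma$ denotes the largest order and $S$ the set of cusp points of order $\gamma$. Then Assumption \ref{A1} holds with this $\gamma$ (take $F=|x'|^{1/\alpha}$). The set $S$ is compact, and in a chart at any of its points it is $\{x_1=0,x'=0\}$. We put
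\begin{equation}\label{kappa}
\kappa(z)=\lim_{h\to0}\frac{|\Omega\cap B(z,h)|}{V_dh^{d+\gamma}},\qquad\kappa=\min_{z\in S}\kappa(z)>0 .
\end{equation}
The limit is computed in Section \ref{sec:tip}. For the single cusp $\{|x'|<x_1^\alpha\}$ with $d'=d-1$, it gives $\kappa=V_{d-1}/((d+\gamma)V_d)$.

We first locate the spectrum roughly. The lower edge obtained in \cite{Mi} was $-1+ch^\gamma$.

\begin{prop}\label{prop:rough}
Under Assumption \ref{A1} there is $c>0$ such that, for small $h$, $\sigma(T_h)\subset[-1+c,1]$ and $\inf\sigma_{ess}(H_h)=a_*(h)\ge ch^\gamma$.
\end{prop}

Thus $\lambda_k(h)\le a_*(h)$. If the inequality is strict, then $\lambda_0(h),\dots,\lambda_k(h)$ are the first $k+1$ eigenvalues of $H_h$.

Let $L_\rho$ be the Neumann operator on $L^2(\mu)$ defined by the form
$$
\cB(u)=\frac1{2(d+2)}\int_\Omega|\nabla u|^2d\mu,\qquad u\in H^1(\Omega).
$$
On a bounded domain which is locally the epigraph of a continuous function, $H^1$ embeds compactly in $L^2$, and restrictions of Lipschitz functions on $\R^d$ are dense in $H^1$ \cite[Section V.4]{EE}. By a partition of unity and bi-Lipschitz invariance, both facts hold under Assumption \ref{A1}. We list the eigenvalues of $L_\rho$ with multiplicity as $0=\nu_0<\nu_1\le\nu_2\le\cdots$.

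\begin{thm}\label{th:general}
Let Assumption \ref{A1} hold, and let $\rho$ be measurable.
\begin{enumerate}
\item[i)] If $\gamma<2$, then $h^{-2}\lambda_k(h)\to\nu_k$ for every $k$.
\item[ii)] For any $\gamma$ and small $h$, one has $ch^{\max(2,\gamma)}\le g(h)\le Ch^2$.
\end{enumerate}
\end{thm}

For $C^{0,\beta}$ domains, $\gamma<2$ means $\beta>\frac{d-1}{d+1}$. Under Assumption \ref{A2} we have $\lambda_k(h)\le a_*(h)\le Ch^\gamma$ for all $k$. So neither this threshold nor the exponent in the lower bound can be improved.

Our main result determines the spectrum near $1$ for all remaining cusps.

\begin{thm}\label{th:cusp}
Let Assumption \ref{A2} hold with $\gamma\ge2$, and let $\rho$ be Lipschitz near $S$. Then $a_*(h)=(\kappa+o(1))h^\gamma$, there is $c>0$ with $[a_*(h),c]\subset\sigma_{ess}(H_h)$ for small $h$, and for every $k\ge1$,
\begin{equation}\label{main}
\lambda_k(h)=\min\big(a_*(h),(\nu_k+o(1))h^2\big).
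\end{equation}
In particular, the following hold for small $h$.
\begin{enumerate}
\item[i)] If $\gamma>2$, or if $\gamma=2$ and $\kappa<\nu_1$, then
$$
g(h)=a_*(h),\qquad\sigma(H_h)\cap[0,c]=\{0\}\cup[a_*(h),c].
$$
\item[ii)] If $\gamma=2$ and $\kappa\notin\sigma(L_\rho)$, then $H_h$ has exactly $\#\{k:\nu_k<\kappa\}$ eigenvalues below $a_*(h)$, and they satisfy $h^{-2}\lambda_k(h)\to\nu_k$.
\end{enumerate}
\end{thm}

The two theorems give $g(h)\sim\min(\nu_1h^2,\kappa h^\gamma)$ for cusps of every order. This equivalence extends to all densities continuous on $\overline\Omega$, by uniform approximation with Lipschitz densities and the min-max principle.

We turn to convergence to equilibrium. Put
$$
\Delta_n(x)=\|t_h^n(x,\cdot)-\mu\|_{TV}=\sup_A|t_h^n(x,A)-\mu(A)| .
$$

\begin{thm}\label{th:TV}
Let Assumption \ref{A1} hold. Then $\sup_x\Delta_n(x)\ge\frac12(1-g(h))^n$. The upper bounds below hold for small $h$ and all $n$, with constants independent of $h$ and $n$.
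\begin{enumerate}
\item[i)] For measurable $\rho$, one has $\sup_x\Delta_n(x)\le C\exp(-cnh^{\max(2,\gamma)})$. If $\gamma<2$, then
\begin{equation}\label{TV}
\sup_{x\in\Omega}\Delta_n(x)\le C(1-g(h))^n .
\end{equation}
\item[ii)] Under the hypotheses of Theorem \ref{th:cusp}, \eqref{TV} holds unless $\gamma=2$ and $\nu_1=\kappa$. In that resonant case,
$$
\sup_{x\in\Omega}\Delta_n(x)\le C(1+nh^2)(1-g(h))^n .
$$
\item[iii)] There is a resonant planar domain, with constant $\rho$, for which \eqref{TV} fails. More precisely, there is $c>0$ such that for every $t\ge1$, with $n=\lfloor th^{-2}\rfloor$,
$$
\liminf_{h\to0}\,(1-g(h))^{-n}\sup_x\Delta_n(x)\ge ct .
$$
\end{enumerate}
\end{thm}

Both losses in \eqref{old} therefore disappear. On every cusp domain the worst-case mixing time has exact order $h^{-\max(2,\gamma)}$, for any measurable density. When $\gamma\ge2$, our sharp constants use the shape of the cusp and the regularity of $\rho$ near $S$. For general H\"older domains or measurable densities in that range we prove only the bounds in Theorems \ref{th:general} ii) and \ref{th:TV} i).

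Our proofs do not use the dyadic decomposition of \cite{Mi}. We work with the chain of accepted moves, which is the speedy walk of \cite{KLS}. Section \ref{sec2} introduces it and proves Proposition \ref{prop:rough}. In Section \ref{sec3} we prove a Nash inequality for this chain, and we bound the time that the algorithm needs to accept $h^{-2}$ moves. Together with an explicit supersolution at the tip of a cusp, this shows that no eigenfunction below $a_*(h)$ concentrates at the boundary. Section \ref{sec4} deduces the theorems, and the appendix contains the resonant example.

Throughout, functions are real valued and $h$ is small. We usually omit $h$ from the notation. Constants $c,C>0$ do not depend on $h$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\mu)$, and $\|\cdot\|_\infty$ for the supremum over $\Omega$.

\section{Rough localization of the spectrum}\label{sec2}

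Choose finitely many charts as in Assumption \ref{A1}, and open sets $W'\Subset W$ whose images cover $\overline\Omega$. Near interior points we use translations and a constant $F$. Since $W$ is bounded we may truncate $F$, and a bounded $F$ still satisfies \eqref{holder} when $\alpha$ is increased. So we may assume that $(\alpha-1)d'=\gamma$ in every chart. After dilating $(x',x'')$ we may also assume that $C_F=1/4$.

Let $\Lambda\ge1$ be a common bi-Lipschitz constant, and choose $r_0\in(0,1]$ with $W'+B(0,4r_0)\subset W$ for all charts. Put $\ell=h/(\Lambda(\gamma+4))$. In each chart define
$$
\delta(x)=x_1-F(x',x''),\qquad\cG=\{\delta>0\},\qquad\theta(x)=h^{-d}|\cG\cap B(x,\ell)| .
$$

\begin{lem}\label{lem:theta}
For $x\in\cG$,
\begin{equation}\label{theta}
\theta(x)\ge c\min\big(1,h^\gamma(1+\delta(x)/h)^{\gamma+1}\big).
\end{equation}
If also $\dist(x,W')\le3r_0$ and $|\tilde x-x|\le\ell$, then $a(\Psi(x))\ge c\,\theta(\tilde x)$. In particular $a\ge ch^\gamma$ everywhere on $\Omega$.
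\end{lem}

\begin{proof}
By \eqref{holder}, $\cG\cap B(x,\ell)$ contains all $y$ with
$$
\tfrac\ell4<y_1-x_1<\tfrac\ell2,\quad|y'-x'|<\min\big(\tfrac\ell4,(\delta(x)+\tfrac\ell4)^\alpha\big),\quad|y''-x''|<\tfrac\ell4 .
$$
Hence $\theta(x)\ge c\min(1,(\delta(x)+h)^\alpha/h)^{d'}$. This gives \eqref{theta} because $\alpha d'=\gamma+d'\ge\gamma+1$. The second claim follows from $\Psi(\cG\cap B(\tilde x,\ell))\subset\Omega\cap B(\Psi(x),h)$.
\end{proof}

The chain of accepted moves has Markov operator $P=a^{-1}K$. It is self-adjoint on $L^2(\tmu)$, where $\tmu=a\mu\le\mu$. Put
$$
\cE^\pm(u)=\frac12\iint_{\Omega^2}k(x,y)|u(x)\pm u(y)|^2\rho(x)dxdy=\langle(1\pm P)u,u\rangle_{L^2(\tmu)} .
$$
Then $\cE(u):=\cE^-(u)=\langle Hu,u\rangle$ is the Dirichlet form of both chains.

\begin{lem}\label{lem:cubes}
Fix $\epsilon\in(0,1]$ and partition $\R^d$ into a grid of cubes of diameter $\epsilon h$. Let $m(x)=h^{-d}|Q_x\cap\Omega|$, where $Q_x$ is the cube containing $x$. For either sign,
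$$
\|u\|_{L^2(\tmu)}^2\le C_\epsilon\int_\Omega mu^2dx+C\cE^\pm(u).
$$
\end{lem}

\begin{proof}
By symmetry, the left side is at most
$$
Ch^{-d}\iint_{|x-y|<h,\ m(y)\le m(x)}\big(u(x)^2+u(y)^2\big)dxdy .
$$
Use $u(y)^2\le2u(x)^2+2|u(x)\pm u(y)|^2$. For fixed $x$, the admissible $y\in\Omega$ lie in at most $C_\epsilon$ cubes, so they form a set of measure at most $C_\epsilon h^dm(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rough}]
For any set $E$ one has $\iint_{E^2}|u(x)+u(y)|^2\ge2|E|\int_Eu^2$. Taking $E=Q\cap\Omega$ and summing over the cubes gives $\int mu^2\le C\cE^+(u)$. By Lemma \ref{lem:cubes}, $\cE^+(u)\ge c\|u\|^2_{L^2(\tmu)}$ with $0<c<1$. That is,
\begin{equation}\label{specP}
\sigma(P)\subset[-1+c,1].
\end{equation}
As forms on $L^2(\mu)$ we then have $1+T=2(1-a)+(a+K)\ge2(1-a)+ca\ge c$. Finally, $K$ is Hilbert--Schmidt, so $\sigma_{ess}(H)$ is the essential range of $a$. Lemma \ref{lem:theta} completes the proof.
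\end{proof}

\section{Regularity of eigenfunctions}\label{sec3}

Assumption \ref{A1} becomes weaker as $\gamma$ grows, and the conclusions of Theorems \ref{th:general} and \ref{th:TV} i) are the same for all $\gamma<2$. \emph{From now on we therefore assume $\gamma\ge19/10$.} We put $D=d+2\gamma$.

\subsection{The chain of accepted moves}

We follow Nash's method \cite{Na}, in the form based on local averages (see \cite{DS}). The averages are taken over horns, as in the theory of Sobolev embeddings \cite{BIN}.

\begin{lem}\label{lem:nash}
For $h\le r\le r_0$ and $u\in L^2(\tmu)$,
$$
\|u\|_{L^2(\tmu)}^2\le C(r/h)^2\cE(u)+Cr^{-D}\|u\|_{L^1(\tmu)}^2 .
$$
\end{lem}

\begin{proof}
Fix a chart and put $U=W'\cap\cG$, $v=u\circ\Psi$. Apply Lemma \ref{lem:cubes} with cubes of diameter $\ell/\Lambda$. Then $m\circ\Psi\le C\theta$ on $U$, so it suffices to bound the norm of $v$ in $L^2(U,\theta dx)$.

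For $\eta\in\R^{d'}$ and $\zeta\in\R^{d''}$ of norm less than $1$, let
$$
Z(t)=(t,t^\alpha\eta,t\zeta),\qquad0\le t\le r .
$$
Then $|Z|\le2r$ and $|\dot Z|\le\gamma+3$. By \eqref{holder}, $\delta(x+Z(t))\ge\delta(x)+t/2$. In particular $\cG+Z(t)\subset\cG$ and $\theta(x+Z(t))\ge\theta(x)$.

Let $|t-t'|\le\ell$, and write $Z=Z(t)$, $Z'=Z(t')$. By the definition of $\theta$,
\begin{multline*}
\int_U|v(x+Z)-v(x+Z')|^2\theta(x)dx\\
\le\frac2{h^d}\int_U\int_{\cG\cap B(x,\ell)}\big(|v(x+Z)-v(y+Z)|^2+|v(y+Z)-v(x+Z')|^2\big)dydx .
\end{multline*}
In each term the two arguments of $v$ lie in $W\cap\cG$, at distance less than $(\gamma+4)\ell=h/\Lambda$ from each other. So the right side is at most $C\cE(u)$. Summing $O(r/h)$ increments gives
\begin{equation}\label{pp}
\|v-v(\cdot+Z(t))\|_{L^2(U,\theta dx)}\le C(r/h)\cE(u)^{1/2}.
\end{equation}

Let $\bar v(x)$ be the mean of $v(x+Z(t))$ over $t\in[r/2,r]$, $\eta$ and $\zeta$, for the uniform measure. The bound \eqref{pp} also holds for $v-\bar v$. The law of $Z(t)$ has density at most $Cr^{-d-\gamma}$. Moreover $\delta(x+Z(t))\ge r/4$, so $a(\Psi(x+Z(t)))\ge cr^\gamma$ by Lemma \ref{lem:theta}. Therefore
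$$
\sup_U|\bar v|\le Cr^{-D}\|u\|_{L^1(\tmu)} .
$$
Since $\theta(x)\le\theta(x+Z(t))\le Ca(\Psi(x+Z(t)))$, we also have $\int_U|\bar v|\theta\,dx\le C\|u\|_{L^1(\tmu)}$. The product of these two bounds controls $\int_U\bar v^2\theta\,dx$.
\end{proof}

\begin{prop}\label{prop:heat}
For $1\le j\le h^{-2}$, one has $\|P^ju\|_\infty\le C(h\sqrt j)^{-D}\|u\|_{L^1(\tmu)}$.
\end{prop}

\begin{proof}
The density $p_x$ of $P(x,\cdot)$ with respect to $\tmu$ satisfies
\begin{equation}\label{px}
p_x(y)\le\frac{Ch^{-d}}{a(x)a(y)}\le Ch^{-D}.
\end{equation}
This settles bounded values of $j$. Now let $\|u\|_{L^1(\tmu)}=1$ and $y_j=\|P^ju\|^2_{L^2(\tmu)}$. The sequence $y_j$ is nonincreasing, and $y_1\le Ch^{-D}$. By \eqref{specP} and the spectral theorem, $\cE(P^{2j}u)\le Cy_j/j$. Lemma \ref{lem:nash} with $r=\epsilon h\sqrt j$ and $\epsilon\le r_0$ gives
$$
y_{2j}\le C\epsilon^2y_j+C(\epsilon h\sqrt j)^{-D},\qquad\epsilon^{-2}\le j\le h^{-2}.
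$$
Fix $\epsilon$ with $C\epsilon^2\le2^{-1-D/2}$. The numbers $\hat y_j=(h\sqrt j)^Dy_j$ then satisfy $\hat y_{2j}\le\frac12\hat y_j+C$ in this range. So they are bounded along powers of $2$, and by monotonicity of $y_j$ for all $j\le h^{-2}$. By duality, $P^{2j}$ maps $L^1(\tmu)$ to $L^\infty(\tmu)$ with norm at most $C(h\sqrt j)^{-D}$. One or two further applications of $P$ turn this into a bound valid at every point, for both parities.
\end{proof}

\subsection{Time lost in rejections}

Put $A_M=\{a\le Mh^\gamma\}$ and $b=2+\frac1{\gamma+1}$.

\begin{lem}\label{lem:traps}
There is $c_1>0$ such that for $0<M\le c_1h^{-\gamma}$, $k\ge1$ and $x\in\Omega$,
$$
\tmu(A_M\cap B(x,kh))\le Ch^DM^bk^{d-1}.
$$
\end{lem}

\begin{proof}
In a chart let $E=W'\cap\Psi^{-1}(A_M\cap B(x,kh))$. Take a grid of cubes of diameter $\ell$, grouped in columns parallel to the $x_1$ axis. The set $E$ meets at most $Ck^{d-1}$ columns. If a cube $Q$ contains a point $y\in E$, then $|Q\cap\cG|\le h^d\theta(y)\le CMh^{d+\gamma}$.

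Suppose that $y,w\in E$ lie in the same column, with $y_1\ge w_1$. The point $\tilde y=(y_1,w',w'')$ satisfies $|\tilde y-y|\le\ell$ and $\delta(\tilde y)>y_1-w_1$. Lemma \ref{lem:theta} gives
$$
Mh^\gamma\ge c\min\big(1,h^\gamma(1+(y_1-w_1)/h)^{\gamma+1}\big).
$$
If $c_1<c$, it follows that $E$ meets at most $CM^{1/(\gamma+1)}$ cubes in each column. Finally, $d\tmu\le CMh^\gamma dx$ on $A_M$. Multiplying the four bounds proves the lemma.
\end{proof}

\begin{prop}\label{prop:wait}
There is $\epsilon_0>0$ such that for $0\le j\le h^{-2}$,
$$
\|P^j(1/a)\|_\infty\le C+Ch^{-\gamma}(1+j)^{-1-\epsilon_0}.
$$
\end{prop}

\begin{proof}
Since $a\ge ch^\gamma$, we may assume $j\ge2$, and $A_M$ is empty for $M<c$. Let $c\le M\le c_1h^{-\gamma}$ and $k\ge1$. The measure $P^j(x,\cdot)$ is carried by $B(x,jh)$. Split $A_M\cap B(x,jh)$ into its part $E_1$ inside $B(x,(k+1)h)$ and the rest $E_2$. By Proposition \ref{prop:heat} and Lemma \ref{lem:traps},
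$$
P^j\one_{E_1}(x)\le CM^bk^{d-1}j^{-D/2}.
$$

For $E_2$ we use the Carne--Varopoulos argument \cite{Ca,Va}. One has $P^n=\sum_i\PP(\Sigma_n=i)\mathcal T_{|i|}(P)$, where $\Sigma_n$ is simple random walk on $\mathbb Z$ and the $\mathcal T_i$ are the Chebyshev polynomials. Each $\mathcal T_{|i|}(P)$ is a contraction of $L^2(\tmu)$ which enlarges supports by at most $|i|h$. Since $\PP(|\Sigma_{j-1}|\ge k)\le2e^{-k^2/2j}$, \eqref{px} and Lemma \ref{lem:traps} give
\begin{align*}
P^j\one_{E_2}(x)=\langle p_x,P^{j-1}\one_{E_2}\rangle_{L^2(\tmu)}&\le Ce^{-k^2/2j}h^{-D/2}\tmu(E_2)^{1/2}\\
&\le Ce^{-k^2/2j}M^{b/2}j^{(d-1)/2}.
\end{align*}
With $k=j^{1/2+\epsilon}$ we obtain
$$
P^j\one_{A_M}\le C_\epsilon M^bj^{-\gamma-1/2+(d-1)\epsilon}.
$$
Because $\gamma\ge19/10$, we have $b<12/5\le\gamma+1/2$. So for small $\epsilon$ there is $\epsilon_0>0$ with $P^j\one_{A_M}\le C(Mj^{-1-\epsilon_0})^b$. Now $h^\gamma/a=\int_0^\infty\one_{A_M}M^{-2}dM$, and hence
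$$
h^\gamma P^j(1/a)\le\int_0^\infty\min\big(1,C(Mj^{-1-\epsilon_0})^b\big)\frac{dM}{M^2}+\frac{h^\gamma}{c_1}\le Cj^{-1-\epsilon_0}+Ch^\gamma .\qedhere
$$
\end{proof}

For $0<\epsilon\le1$ put $J_\epsilon=\lfloor\epsilon h^{-2}\rfloor$. Let $\tau_\epsilon$ be the time at which the Metropolis chain accepts its $J_\epsilon$-th move. If the chain starts at $x$, its position at time $\tau_\epsilon$ has law $P^{J_\epsilon}(x,\cdot)$. The mean holding time at a point is $1/a$, so
$$
\mathbb E_x\tau_\epsilon=\Theta_\epsilon(x):=\sum_{j<J_\epsilon}P^j(1/a)(x).
$$
The two propositions give
\begin{equation}\label{key}
\|P^{J_\epsilon}u\|_\infty\le C_\epsilon\|u\|_1,\qquad\|\Theta_\epsilon\|_\infty\le C(\epsilon h^{-2}+h^{-\gamma}),
\end{equation}
where the last constant is independent of $\epsilon$.

\begin{cor}\label{cor:eigen}
There is $c_2>0$, with $c_2h^\gamma\le\frac12\inf a$, such that for every $E>0$ and small $h$ the following holds. If $Hu=\lambda u$ with $\lambda\le\min(c_2h^\gamma,Eh^2)$, then $u$ has a representative with $\|u\|_\infty\le C_E\|u\|_1$.
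\end{cor}

\begin{proof}
The representative $u=Ku/(a-\lambda)$ is bounded and satisfies $u=Pu+\lambda u/a$ everywhere. Iterating gives $|u|\le|P^{J_\epsilon}u|+\lambda\Theta_\epsilon\|u\|_\infty$. By \eqref{key}, $\lambda\Theta_\epsilon\le C(\epsilon E+c_2)\le\frac12$ for small $c_2$ and $\epsilon$, and the last term can be absorbed.
\end{proof}

\subsection{The tip of a sharp cusp}\label{sec:tip}

In this subsection we make the hypotheses of Theorem \ref{th:cusp}. Our aim is a version of Corollary \ref{cor:eigen} that holds up to $\lambda=a_*$. Put
$$
s(x)=\dist(x,S)/h .
$$

\subsubsection{Away from the tip}
There is $\gamma'<\gamma$ such that
\begin{equation}\label{far}
a\ge c\min\big(h^{\gamma'},h^\gamma(1+s)\big)\quad\text{on }\Omega .
\end{equation}
Indeed, in interior charts, Lipschitz charts and cusp charts of lower order, Lemma \ref{lem:theta} applies with an exponent $\gamma'<\gamma$. In a cusp chart of order $\gamma$, replace the condition on $y'$ in the proof of that lemma by
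$$
|y'-x'|<\ell/4,\qquad|y'|<(x_1+\ell/4)^\alpha .
$$
The centre of the first ball lies in the second, so their intersection contains a ball of half the smaller radius. Thus \eqref{theta} holds with $x_1$ in place of $\delta(x)$. Since $hs(\Psi(x))\le Cx_1$, we get \eqref{far}.

\begin{lem}\label{lem:far}
There is $C_0$ with the following property. For every $\epsilon\in(0,1]$ there is $R\ge1$ such that $\Theta_\epsilon\le C_0\epsilon h^{-\gamma}$ on $\{s>R\}$ for small $h$.
\end{lem}

\begin{proof}
Choose $j_0$ with $j_0^{-\epsilon_0}\le\epsilon$. Since $\gamma\ge2$, Proposition \ref{prop:wait} bounds the sum of the terms with $j\ge j_0$ by $C\epsilon h^{-\gamma}$. The other terms contribute at most $j_0\sup_{s>R-j_0}1/a$. By \eqref{far}, this is at most $\epsilon h^{-\gamma}$ for large $R$ and small $h$.
\end{proof}

\subsubsection{Rescaling at the tip}
The model cusp is invariant under translations in $x''$ and under the maps
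$$
(x_1,x',x'')\mapsto(\lambda x_1,\lambda^\alpha x',Bx''+x_1v),\qquad\lambda>0,\ B\in GL(d''),\ v\in\R^{d''}.
$$
Cover $S$ by finitely many cusp charts and compose them with such maps, chosen by the Gram--Schmidt process. We obtain for each $z\in S$ a cusp chart $\Psi_z$ at $z$ such that $A_z=d\Psi_z(0)$ is isometric on $\{x'=0\}$. These charts are defined on a fixed ball, are uniformly bi-Lipschitz, and have equicontinuous differentials. The exponent
$$
p=\alpha d'=\gamma+d'\ge3
$$
takes finitely many values. We have $|\Omega\cap\{\dist(\cdot,S)<r\}|\le Cr^4$, and therefore
\begin{equation}\label{L3}
\|1+1/s\|_3\le C .
\end{equation}

Parametrize $\Omega$ near $z$ by $y=\Psi_z(ht,(ht)^\alpha\eta,h\zeta)$, with $t>0$ and $|\eta|<1$. Put $\hat y=(y-z)/h$. Uniformly in $z$, $\eta$ and bounded $(t,\zeta)$,
\begin{equation}\label{scale}
\begin{gathered}
\hat y=A_z(t,0,\zeta)+o(1),\qquad s(y)=t(1+o(1)),\\
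dy=(|\det A_z|+o(1))h^{d+\gamma}t^p\,dt\,d\eta\,d\zeta .
\end{gathered}
\end{equation}
Since $\alpha>1$, the first relation also holds after one differentiation in $(t,\zeta)$.

Fix $R$, and let $x\in\Omega$ with $s=s(x)\le R$. Let $z$ be a point of $S$ nearest to $x$, and write $x-z=hs\xi$. The unit vector $\xi$ is within $o(1)$ of $A_z\{x_1\ge0,x'=0\}$, and it is orthogonal to $T_zS=A_z\{x_1=0,x'=0\}$. Hence $\xi=A_z(1,0,0)+o(1)$, and
\begin{equation}\label{xi}
\xi\cdot\hat y=t+o(1),\qquad|y-x|/h=|(t-s,\zeta)|+o(1).
\end{equation}
With the convention $V_0=1$, define $\beta_z=|\det A_z|V_{d'}V_{d''}/V_d$ and
$$
\chi(v)=(1-v^2)^{d''/2}\one_{|v|<1},\qquad w_r(s)=\int_\R\chi(v)(s+v)_+^rdv .
$$
Integrating in $\eta$ and $\zeta$, and using the continuity of $\rho$ near $S$, we find
\begin{equation}\label{limit}
K(s^{-i})(x)=h^\gamma\big(\beta_zw_{p-i}(s(x))+o(1)\big),\qquad i=0,1,2,
\end{equation}
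uniformly on $\{s\le R\}$. The same computation at $x=z$ shows that the limit in \eqref{kappa} is $\kappa(z)=\beta_zw_p(0)$, which is positive and continuous in $z$.

By \eqref{far} we can fix $R_0\ge1$ such that $a\ge2\kappa h^\gamma$ on $\{s\ge R_0\}$. Since $w_p$ is strictly increasing on $[0,\infty)$, the case $i=0$ of \eqref{limit} gives
\begin{equation}\label{astar}
a_*=(\kappa+o(1))h^\gamma .
\end{equation}
Near $S$ the functions $\rho$ and $a$ extend continuously to $\overline\Omega$. So $a_*$ is the minimum of $a$ on $\overline\Omega\cap\{s\le R_0\}$, and $a\ge a_*$ everywhere on $\Omega\cup S$.

\begin{lem}\label{lem:slope}
One has $a-a_*\ge c\,a\min(1,s)$ on $\Omega$.
\end{lem}

\begin{proof}
For any fixed $s_0>0$, the preceding estimates give $a\ge(1+c(s_0))a_*$ on $\{s\ge s_0\}$. Also $a\le Ch^\gamma$ on $\{s\le1\}$. It is therefore enough to find $s_0\le1/4$ such that $a(x)-a(z)\ge ch^\gamma s$ whenever $s=s(x)\le s_0$, with $z$ and $\xi$ as above.

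Let $E_+=\Omega\cap B(x,h)\setminus B(z,h)$ and $E_-=\Omega\cap B(z,h)\setminus B(x,h)$. Since $|\rho(x)-\rho(z)|\le Chs$,
\begin{equation}\label{diff}
V_dh^d(a(x)-a(z))\ge c|E_+|-|E_-|-Csh^{d+\gamma+1}.
\end{equation}
Write $(t,\zeta)=r\omega$, where $\omega$ is a unit vector of $\R^{1+d''}$ with $\omega_1>0$. For $r\in[\frac12,2]$, \eqref{scale} gives $|\hat y|=r+o(1)$ and $\partial_r|\hat y|=1+o(1)$. Furthermore
$$
|y-x|^2/h^2=|\hat y|^2-2s\,\xi\cdot\hat y+s^2 .
$$
If $\omega_1\ge\frac12$ and $1\le|\hat y|^2<1+s/2$, then $\xi\cdot\hat y\ge\frac25$ by \eqref{xi}, and so $y\in E_+$. Thus $|E_+|\ge csh^{d+\gamma}$.

If $y\in E_-$, then $1-s\le|\hat y|<1$ and $\xi\cdot\hat y<s/2$. The latter implies $t\le s_0$ for small $h$. The factor $t^p$ in \eqref{scale} then gives $|E_-|\le Cs_0^p\,sh^{d+\gamma}$.

The constants in these two bounds do not depend on $s_0$. So \eqref{diff} proves the claim once $s_0$ is small.
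\end{proof}

\subsubsection{A supersolution at the edge of the essential spectrum}

\begin{lem}\label{lem:super}
There are $C_1,C_2>0$ such that $\Phi=1+C_1(s^{-1}+s^{-2})$ has the following properties. For every $R$ and all $h\le h(R)$,
$$
(H-a_*)\Phi\ge h^\gamma\ \text{ on }\{s\le R\},\qquad P\Phi\le C_2\ \text{ on }\Omega .
$$
\end{lem}

\begin{proof}
We start with two inequalities for the limiting kernel. For $s,v>0$ and $p\ge3$,
$$
(s+v)^{p-1}\ge(s+v)(s^{p-2}+v^{p-2})\ge s^{p-1}+v^{p-1}+sv^{p-2}.
$$
Since $\chi$ is even, it follows that
\begin{multline}\label{w1}
w_p(s)-w_p(0)-sw_{p-1}(s)\\
=\int_0^1\chi(v)v\big[(s+v)^{p-1}-(s-v)_+^{p-1}-v^{p-1}\big]dv\ge sw_{p-1}(0).
\end{multline}
Evenness also gives $\int\chi(v)v(s+v)_+^{p-2}dv\ge0$, so
\begin{equation}\label{w2}
w_p(s)-s^2w_{p-2}(s)=\int\chi(v)(v^2+2sv)(s+v)_+^{p-2}dv\ge w_p(0).
\end{equation}

Let $\phi=s^{-1}+s^{-2}$, so that $(H-a_*)\phi=(a-a_*)\phi-K\phi$. On $\{s\le1\}$, Lemma \ref{lem:slope} and \eqref{limit} bound this from below by $h^\gamma(c/s-C)$. This is at least $h^\gamma$ for $s\le s_1$, where $s_1>0$ is independent of $R$.

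For $s_1\le s\le R$ we use \eqref{limit} and $a_*\le h^\gamma(\beta_zw_p(0)+o(1))$. With \eqref{w1} and \eqref{w2}, they give
\begin{align*}
h^{-\gamma}(H-a_*)\phi&\ge\beta_z\sum_{i=1}^2\Big(\frac{w_p(s)-w_p(0)}{s^i}-w_{p-i}(s)\Big)-o(1)\\
&\ge\beta_zw_{p-1}(0)-o(1).
\end{align*}
Thus $(H-a_*)\phi\ge ch^\gamma$ on $\{s\le R\}$ for $h\le h(R)$, with $c$ independent of $R$. As $(H-a_*)1=-a_*\ge-Ch^\gamma$, a large $C_1$ gives the first claim.

Finally, $P\phi\le2$ where $s\ge2$. Where $s\le2$ we have $K\phi\le Ch^\gamma\le Ca$, by \eqref{limit}.
\end{proof}

The next estimate is the key to Theorems \ref{th:cusp} and \ref{th:TV} ii). Its last step is an absorption argument in the spirit of Khas'minskii \cite{Kh}.

\begin{prop}\label{prop:mean}
Let $v\ge0$ be a bounded Borel function with $Hv\le a_*v$ everywhere on $\Omega$. Then
$$
Pv\le C\|v\|_1,\qquad v\le C(1+1/s)\|v\|_1 .
$$
\end{prop}

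\begin{proof}
Let $\epsilon>0$ be a small constant, chosen below. Take $R$ from Lemma \ref{lem:far}, and put $B=\sup_{s>R}v$ and $B'=\sup_\Omega v/\Phi$. On $\{s\le R\}$ we have $(a-a_*)v\le Kv\le B'K\Phi$ and $(a-a_*)\Phi\ge K\Phi+h^\gamma$. Since $K\Phi\le C_2$, this gives
$$
\frac v\Phi\le\frac{C_2}{C_2+h^\gamma}B'\quad\text{on }\{s\le R\}.
$$
Elsewhere $v/\Phi\le B$. Hence $B'\le B$, and $Pv\le C_2B$ on $\Omega$.

Put $q=a_*/(a-a_*)$. The hypothesis says that $v\le(1+q)Pv$, so $v\le Pv+C_2Bq$. Iterating and using \eqref{key},
\begin{equation}\label{iter}
v\le C_\epsilon\|v\|_1+C_2B\sum_{j<J_\epsilon}P^jq .
\end{equation}
By Lemma \ref{lem:slope}, $q\le Ch^\gamma/a+Cs^{-1}\one_{s<1}$. By \eqref{limit},
$$
P(s^{-1}\one_{s<1})\le C\one_{s<2}\le Ch^\gamma/a .
$$
On $\{s>R\}$ the sum in \eqref{iter} is therefore at most $Ch^\gamma\Theta_\epsilon\le CC_0\epsilon$. The constants $C$, $C_0$, $C_2$ do not depend on $\epsilon$ or $R$. For small $\epsilon$ we obtain $B\le C_\epsilon\|v\|_1+B/2$, which proves the first bound. The second follows because $1+q\le C(1+1/s)$ by Lemma \ref{lem:slope}.
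\end{proof}

\section{Spectral analysis}\label{sec4}

\subsection{Convergence of Dirichlet forms}

The following lemma is a weighted form of results of \cite{BBM,Po}. It needs no regularity of $\rho$, so we include the proof.

\begin{lem}\label{lem:forms}
\begin{enumerate}
\item[i)] If $u$ is Lipschitz on $\R^d$, then $h^{-2}\cE_h(u)\to\cB(u)$.
\item[ii)] Suppose that $\|u_h\|_2\le C$ and $\cE_h(u_h)\le Ch^2$ along a sequence $h\to0$. Then a subsequence converges in $L^2_{loc}(\Omega)$. Any such limit $u$ lies in $H^1(\Omega)$, and $\cB(u)\le\liminf h^{-2}\cE_h(u_h)$ along that subsequence.
\end{enumerate}
\end{lem}

\begin{proof}
Extend $\rho$ by zero. For $|w|<1$ put $\rho_h(x,w)=\min(\rho(x),\rho(x+hw))$ and $\nabla_hu(x,w)=(u(x+hw)-u(x))/h$. Then
$$
h^{-2}\cE_h(u)=\frac1{2V_d}\int_\Omega\int_{|w|<1}\rho_h|\nabla_hu|^2dwdx .
$$
Translations are continuous in $L^1$, so $\rho_h\to\rho$ boundedly and in measure. Since $V_d^{-1}\int_{|w|<1}w_1^2dw=1/(d+2)$, dominated convergence proves i).

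For ii), let $U\Subset\Omega$, and let $v_h$ be a mollification of $u_h$ at scale $h$. By the Cauchy--Schwarz inequality,
$$
\|v_h-u_h\|_{L^2(U)}^2+h^2\|\nabla v_h\|_{L^2(U)}^2\le C\cE_h(u_h).
$$
Rellich's theorem and a diagonal argument give the subsequence. The functions $\nabla_hu_h$ are bounded in $L^2(U\times B(0,1))$ and converge to $w\cdot\nabla u$ as distributions, hence weakly. So $\rho_h^{1/2}\nabla_hu_h$ converges weakly to $\rho^{1/2}w\cdot\nabla u$. Use lower semicontinuity of the norm and let $U$ increase to $\Omega$.
\end{proof}

\begin{lem}\label{lem:minmax}
For each $k$, one has $\limsup h^{-2}\lambda_k(h)\le\nu_k$. Suppose that along a sequence $h\to0$ one has $\lambda_k(h)<a_*(h)$, and that orthonormal eigenfunctions for $\lambda_0(h),\dots,\lambda_k(h)$ are bounded in $L^3$. Then $h^{-2}\lambda_k(h)\to\nu_k$ along this sequence.
\end{lem}

\begin{proof}
By density there is a $(k+1)$-dimensional space of Lipschitz functions on which $\cB(u)\le(\nu_k+\epsilon)\|u\|_2^2$. Lemma \ref{lem:forms} i) gives the first claim.

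For the second, start from any subsequence and extract a further one along which the eigenfunctions converge in $L^2_{loc}$. The $L^3$ bound makes the convergence strong in $L^2(\mu)$, so the limits are orthonormal. By Lemma \ref{lem:forms} ii), every $u$ in their span satisfies $\cB(u)\le\|u\|_2^2\liminf h^{-2}\lambda_k(h)$. Hence $\nu_k\le\liminf h^{-2}\lambda_k(h)$.
\end{proof}

\subsection{Case of H\"older domains}

We prove Theorem \ref{th:general}. If $\gamma<2$, then $\lambda_k(h)\le(\nu_k+1)h^2\le c_2h^\gamma<a_*$ for small $h$. Corollary \ref{cor:eigen} and Lemma \ref{lem:minmax} give i), and with it ii) for $\gamma<2$.

Let $\gamma\ge2$. The upper bound on $g$ is in Lemma \ref{lem:minmax}. Fix $0<c<\min(c_2,\nu_1)$, and suppose that $\lambda_1(h)\le ch^\gamma$ along a sequence $h\to0$. The same two results give $h^{-2}\lambda_1(h)\to\nu_1>c$ along this sequence, which is a contradiction. \qed

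\subsection{Case of sharp cusps}

We prove Theorem \ref{th:cusp}. The asymptotic formula for $a_*$ is \eqref{astar}. Cover $S$ by finitely many small open sets whose intersections with $\Omega$ are connected, and on which $a$ is continuous. On each intersection $a$ exceeds a constant $c>0$ at a fixed interior point, and on one of them its infimum is $a_*$. So the essential range of $a$ contains $[a_*,c]$.

Let $Hu=\lambda u$ with $\lambda<a_*$ and $\|u\|_2=1$. The representative $u=Ku/(a-\lambda)$ is bounded, and $H|u|\le\lambda|u|\le a_*|u|$ everywhere. Proposition \ref{prop:mean} and \eqref{L3} give $\|u\|_3\le C$.

By Lemma \ref{lem:minmax}, $h^{-2}\lambda_k\to\nu_k$ along every sequence on which $\lambda_k<a_*$. For the other values of $h$ we have $a_*=\lambda_k\le(\nu_k+o(1))h^2$. This is \eqref{main}, and i) and ii) follow from it. \qed

\subsection{Total variation estimates}

We prove Theorem \ref{th:TV}, apart from iii). The operator $f\mapsto T^nf-\int fd\mu$ has norm at most $2\sup\Delta_n$ on $L^\infty$. By symmetry and interpolation the same bound holds on $L^2$, where the norm is at least $(1-g)^n$. This proves the lower bound.

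Let $\cF$ be the set of Borel functions $f$ with $|f|\le1$ and $\int fd\mu=0$, and write $f_n=T^nf$. Then $T\cF\subset\cF$ and $\Delta_n(x)\le\sup_{f\in\cF}|f_n(x)|$. Proposition \ref{prop:rough} and the spectral theorem give
\begin{equation}\label{L2}
\|f_n\|_2\le(1-g)^n\quad(f\in\cF),\qquad\|HT^n\|_{L^2\to L^2}\le C/n\quad(n\ge1).
\end{equation}

\begin{lem}\label{lem:smooth}
For $\epsilon\in(0,1]$, $N\ge1$, $x\in\Omega$ and bounded $f$,
$$
|T^{2N}f(x)|\le\PP_x(\tau_\epsilon>N)\|f\|_\infty+C_\epsilon\|f\|_2 .
$$
\end{lem}

\begin{proof}
For $N\le n\le2N$ we have $|T^nf|\le f^*:=|T^Nf|+\sum_{N\le i<2N}|HT^if|$. By \eqref{L2}, $\|f^*\|_2\le C\|f\|_2$. By the strong Markov property at $\tau_\epsilon$, the event $\{\tau_\epsilon\le N\}$ contributes at most $P^{J_\epsilon}f^*(x)$ to $|T^{2N}f(x)|$. Now use \eqref{key}.
\end{proof}

We use the lemma as follows. Fix $\epsilon$, and let $0<g'\le g$ and $N$ satisfy $(1-g')^{2N}\ge c$. For $f\in\cF$ put $M_n=(1-g')^{-n}\|f_n\|_\infty$, so that $M_n\le C$ for $n<2N$. For $n\ge2N$, Markov's inequality and \eqref{L2} give
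\begin{equation}\label{rec}
\frac{\Theta_\epsilon(x)}N\le\frac{(1-g')^{2N}}2\quad\Longrightarrow\quad\frac{|f_n(x)|}{(1-g')^n}\le\frac12M_{n-2N}+C .
\end{equation}
If the condition on the left holds for all $x$, then $M_n\le C$ for all $n$.

\begin{proof}[Proof of Theorem \ref{th:TV} i)]
If $\gamma<2$, take $g'=g$ and $N=\lceil h^{-2}\rceil$. Then $(1-g)^{2N}\ge c$, and $\Theta_\epsilon/N\le C(\epsilon+h^{2-\gamma})$ by \eqref{key}. So \eqref{rec} applies everywhere for small $\epsilon$.

If $\gamma\ge2$, take $\epsilon=1$ and $N=\lceil Ah^{-\gamma}\rceil$, with $A$ so large that $\Theta_1/N\le1/4$. Then take $g'=c'h^\gamma$, with $c'$ so small that $g'\le g$ and $(1-g')^{2N}\ge1/2$. Again \eqref{rec} applies everywhere.
\end{proof}

For ii) we need to know that from most starting points the chain relaxes at the diffusive rate, whatever the size of the gap.

\begin{lem}\label{lem:typical}
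There is $C$ such that $\limsup_{h\to0}\|\Delta_{\lfloor th^{-2}\rfloor}\|_2\le Ce^{-\nu_1t}$ for all $t\ge5$.
\end{lem}

\begin{proof}
Uniformly in $u\in\cF$,
$$
\nu_1\|u\|_2^2\le h^{-2}\cE(u)+o(1).
$$
Otherwise Lemma \ref{lem:forms} ii) and the bound $|u|\le1$ would produce a limit of mean zero with $\cB(u)<\nu_1\|u\|_2^2$. For $f\in\cF$ and $n\ge J_1$, this and \eqref{L2} give
$$
\|f_{n+1}\|_2^2=\|f_n\|_2^2-2\cE(f_n)+\|Hf_n\|_2^2\le(1-2\nu_1h^2)\|f_n\|_2^2+o(h^2).
$$
Hence $\|f_n\|_2\le Ce^{-\nu_1h^2n}+o(1)$, uniformly in $f$ and $n$. By Lemma \ref{lem:smooth},
$$
\Delta_{n+4J_1}(x)\le\PP_x(\tau_1>2J_1)+Ce^{-\nu_1h^2n}+o(1).
$$
If $\tau_1>2J_1$, then more than half of the first $2J_1$ proposals are rejected. Under the stationary law this has probability at most $2\int(1-a)d\mu$, which tends to $0$ because $\rho_h\to\rho$. So the first term on the right tends to $0$ in $L^1(\mu)$, and hence in $L^2(\mu)$.
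\end{proof}

\begin{proof}[Proof of Theorem \ref{th:TV} ii)]
Let $\Gamma_n=1+nh^2$ in the resonant case, and $\Gamma_n=1$ otherwise. Take $g'=g$ and $N=\lceil h^{-\gamma}\rceil$. Since $g\le a_*\le Ch^\gamma$, we have $(1-g)^{2N}\ge c$. By Lemma \ref{lem:far} we can fix $\epsilon$ and $R$ so that \eqref{rec} applies on $\{s>R\}$. It remains to prove
\begin{equation}\label{goal}
|f_n|\le C\Gamma_n(1-g)^n\quad\text{on }\{s\le R\}.
\end{equation}
Indeed, we then have $M_n\le\max(C\Gamma_n,\frac12M_{n-2N}+C)$, and so $M_n\le C\Gamma_n$.

Fix $n$, and put $\varpi=(1-a_*)^{-1}$ and $G=\sum_{i=0}^n\varpi^i|f_i|$. Then $G\le1+\varpi TG$, so $HG\le1+a_*G$. Proposition \ref{prop:mean} therefore applies to $v=G+1/a_*$. It gives
\begin{equation}\label{G}
PG\le C(h^{-\gamma}+\|G\|_1),\qquad G\le C(1+1/s)(h^{-\gamma}+\|G\|_1).
\end{equation}
From $f_{i+1}=(1-a)f_i+Kf_i$ and $\varpi(1-a)\le1$ we get $\varpi^n|f_n|\le1+\varpi aPG$. Since $a\le Ch^\gamma$ on $\{s\le R\}$,
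\begin{equation}\label{tipTV}
|f_n|\le C\varpi^{-n}(1+h^\gamma\|G\|_1)\quad\text{on }\{s\le R\}.
\end{equation}
Note that $\varpi(1-g)\ge1$, and that $\|G\|_1\le\sum_{i\le n}\varpi^i(1-g)^i$ by \eqref{L2}. We distinguish three cases.

\emph{Case $\gamma=2$, $\nu_1<\kappa$.} By Theorem \ref{th:cusp}, $\varpi(1-g)\ge1+ch^2$. So $\|G\|_1\le Ch^{-2}\varpi^n(1-g)^n$, and \eqref{goal} follows from \eqref{tipTV}.

\emph{Case $\gamma=2$, $\nu_1=\kappa$.} Here $\|G\|_1\le(n+1)\varpi^n(1-g)^n$, which again gives \eqref{goal}.

\emph{Case $\gamma>2$, or $\gamma=2$ and $\nu_1>\kappa$.} Let $L=\lfloor th^{-2}\rfloor$ with $t\ge5$. If $u$ has mean zero, self-adjointness gives
$$
\|T^Lu\|_1=\sup_{|\psi|\le1}\Big\langle u,T^L\psi-\int\psi\,d\mu\Big\rangle\le2\int|u|\Delta_Ld\mu .
$$
Apply this to each $f_i$, and use \eqref{G} and \eqref{L3}:
\begin{align*}
\|G\|_1&\le L\varpi^L+2\varpi^L\int G\Delta_Ld\mu\\
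&\le L\varpi^L+C\varpi^L\|\Delta_L\|_2\,(h^{-\gamma}+\|G\|_1).
\end{align*}
As $h\to0$, $\varpi^L$ tends to $1$ if $\gamma>2$ and to $e^{\kappa t}$ if $\gamma=2$. By Lemma \ref{lem:typical} we can fix $t$ so large that $C\varpi^L\|\Delta_L\|_2\le\frac12$ for small $h$. Then $\|G\|_1\le Ch^{-\gamma}$, and \eqref{tipTV} gives \eqref{goal}.
\end{proof}

\section{Appendix: a resonant domain}

We prove Theorem \ref{th:TV} iii). For $0<\varepsilon\le\frac12$, take a constant density on
$$
\Omega=\big\{x\in\R^2:\ |x_1|<1,\ |x_2|<\varepsilon\min\big(1,20^3(1-|x_1|)^3\big)\big\}.
$$
This domain satisfies Assumption \ref{A2} with $\gamma=2$, $S=\{(\pm1,0)\}$ and $\kappa=4000\varepsilon/\pi$. Let $\Omega_+=\Omega\cap\{x_1>0\}$. The words even and odd refer to the reflection $x\mapsto\bar x=(-x_1,x_2)$.

\begin{lem}
For some $\varepsilon$ one has $\nu_1=\kappa$, and $\nu_1$ has an odd eigenfunction $\varphi$ which is positive on $\Omega_+$.
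\end{lem}

\begin{proof}
The horizontal sections of $\Omega_+$ are intervals $(0,l)$ with $\frac{19}{20}<l\le1$. Let $e$ be the lowest odd eigenvalue of the Neumann Laplacian. The one-dimensional Poincar\'e inequality on these sections gives $e\ge\pi^2/4$. The test function $\sin(\frac\pi2\min(1,\frac{20}{19}x_1))$ on $\Omega_+$ gives $e\le\frac{\pi^2}4(\frac{20}{19})^2<3$.

Now let $u$ be even with mean zero. Let $Q=(0,\frac{19}{20})\times(-\varepsilon,\varepsilon)$, and let $w$ be $u$ minus its mean over $Q$. Then $\int_Qw^2\le\pi^{-2}\int_Q|\nabla u|^2$. On each section,
$$
\sup w^2\le3\int_0^{19/20}w^2dx_1+2\int_0^l|\partial_1u|^2dx_1 .
$$
Therefore
$$
\int_{\Omega_+}u^2\le\int_{\Omega_+}w^2\le\Big(\frac1{\pi^2}+\frac3{20}\Big)\int_{\Omega_+}|\nabla u|^2\le\frac13\int_{\Omega_+}|\nabla u|^2 .
$$
So the positive even eigenvalues are at least $3$, and $\nu_1=e/8\in[\pi^2/32,3/8]$. Rescaling $x_2$ shows that $e$ is continuous in $\varepsilon$. The intermediate value theorem gives $\varepsilon$ with $\nu_1=\kappa$. A minimizer for $e$ can be chosen nonnegative on $\Omega_+$, and it is then positive by the strong maximum principle.
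\end{proof}

Fix this $\varepsilon$, normalize $\varphi$ in $L^2(\Omega_+,\mu)$, and fix $t\ge1$. Lemma \ref{lem:forms} and the density of Lipschitz functions show that $h^{-2}\cE_h\to\cB$ in the sense of Mosco. This is equivalent to strong resolvent convergence of $h^{-2}H_h$ to $L_\rho$ \cite[Theorem 2.4.1]{Mo}. So the spectral measure of $\varphi$ for $h^{-2}H_h$ concentrates at $\kappa$, and
\begin{equation}\label{semi}
\sup_{m\le th^{-2}}\|T^m\varphi-e^{-\kappa h^2m}\varphi\|_2\to0 .
\end{equation}

On odd functions, $T$ acts through the self-adjoint sub-Markov operator $T_+$ on $\Omega_+$ with kernel
$$
(1-a(x))\delta_x(dy)+(k(x,y)-k(x,\bar y))dy .
$$
This kernel is nonnegative because $|x-y|\le|x-\bar y|$, and it equals $t_h(x,dy)$ when $x_1\ge h$. Let $f=\operatorname{sign}x_1$. On $\Omega_+$, $f_n=T_+^n1$ is the probability that the corresponding killed chain is alive at time $n$. In particular $f_n$ is nonincreasing in $n$ there. We claim that
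\begin{equation}\label{surv}
f_n(x)\ge ce^{-\kappa h^2n}-o(1)\qquad\text{uniformly for }x_1\ge\tfrac12,\ n\le th^{-2},
\end{equation}
with $c$ independent of $t$.

The chain cannot be killed before it enters the strip $|x_1-\frac12|\le h$. By the strong Markov property and monotonicity, it suffices to prove the bound for $x$ in this strip. While it stays in $[\frac14,\frac34]$, the first coordinate of the chain of accepted moves is a martingale with increments at most $h$. By Kolmogorov's inequality it stays there for $J_{1/100}$ moves with probability at least $\frac12$.

Let $v\mu$ be the law of the position at time $\tau_{1/100}$, restricted to this event. Then $\int v\,d\mu\ge\frac12$, and $0\le v\le C$ by \eqref{key}. Since $\varphi>0$ on $\Omega_+$, these two bounds imply $\langle v,\varphi\rangle\ge c$. With $m=\lceil n/2\rceil$, the strong Markov property and monotonicity give
$$
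f_n(x)\ge\langle v,T_+^{2m}1\rangle\ge C^{-1}\|T_+^mv\|_2^2\ge C^{-1}\langle v,T_+^m\varphi\rangle^2 .
$$
Together with \eqref{semi}, this proves \eqref{surv}.

Finally choose $x$ so close to $(1,0)$ that $a(x)=(\kappa+o(1))h^2$, and let $n=\lfloor th^{-2}\rfloor$. Conditioning on the time of the first accepted move and using \eqref{surv},
$$
2\Delta_n(x)\ge f_n(x)\ge\sum_{i<n}(1-a(x))^{n-1-i}a(x)Pf_i(x)\ge c\kappa te^{-\kappa t}-o(1).
$$
By Theorem \ref{th:cusp}, $(1-g(h))^n\to e^{-\kappa t}$. This proves Theorem \ref{th:TV} iii). \qed

\end{document}
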